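# Non-autonomous stochastic evolution equations at the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $dU+A(t)U\,dt=F(t,U)\,dt+B(t,U)\,dW_H$ on a UMD space with type 2, under the conditions of Acquistapace and Terreni. Veraar proved well-posedness when $B$ loses less than half a power of $A(t)$, and Hölder regularity strictly below a threshold. We reach both endpoints. In the real interpolation scale this needs no further assumption on $A(t)$.

In the scale of fractional domains, the question is whether stochastic maximal regularity passes from the individual operators $A(t)$ to their evolution family. We prove that it does in two cases: on spaces with condition $(S_p)$, and on spaces with property $(\alpha)$ when one operator $A(t_0)$ has a bounded $H^\infty$-calculus. We then show that in general it does not.

## 1. Introduction

Let $E$ be a real UMD space with type 2, and let $W_H$ be a cylindrical Brownian motion on a separable Hilbert space $H$, relative to a filtration $(\mathcal F_t)$. We consider
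$$dU(t)+A(t)U(t)\,dt=F(t,U(t))\,dt+B(t,U(t))\,dW_H(t),\qquad U(0)=u_0, \tag{SE}$$
on $[0,T]$. The operators $A(t)$ satisfy the conditions (AT) of Section 2, with exponents $\mu+\nu>1$. Their domains may depend on time.

Veraar [V, Theorems 1.1 and 6.3] solved (SE) when $B$ is Lipschitz from a space of smoothness $a$ into one of smoothness $-\theta$, with $a+\theta<\frac12$. For initial data of smoothness $\eta\le\frac12$ and $a=\theta=0$, he obtained Hölder continuity of order $\lambda$ in spaces of smoothness $\delta$ whenever $\delta+\lambda<\eta$. The strict inequality $a+\theta<\frac12$ excludes gradient noise in second order equations. The critical linear estimate, *stochastic maximal $L^p$-regularity*, is proved in [V, Theorem 4.3] for Hilbert spaces and $p=2$, under a uniformly bounded $H^\infty$-calculus.

For autonomous operators the critical case is treated in [DL, BH] in the real interpolation scale, and in [NVW2, NVW3] in the scale of fractional domains. The latter results need a geometric condition $(S_p)$. It holds for $L^q$ with $q\ge2$ and $p>2$, but fails for $\ell^2(\ell^4)$, where a bounded $H^\infty$-calculus does not imply stochastic maximal regularity [LNVW]. Time-dependent operators with constant domains are covered by [NVW3, PoV].

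For variable domains, Pronk and Veraar [PV] allow random $A(t)$ in the subcritical range. Lorist and Veraar [LV] extrapolate the critical estimate from one exponent $p$ to others. The recent preprint [P1] proves the critical estimate for differential operators satisfying (AT). Only excerpts of [P1] were available to us, and we claim no priority for linear estimates for such operators. Our concern is the abstract problem, whose deterministic counterpart goes back to [PS].

Write $E^t_{\beta,q}=(E,D(A(t)))_{\beta,q}$, and let $E^t_{-\beta}$ be the completion of $E$ under $\|A(t)^{-\beta}x\|$. Fix
$$0\le\theta<\min\{\mu,\tfrac12\},\qquad a=\tfrac12-\theta .$$
We use two choices of a solution space $X_t$ and a noise space $Y_t$.

- **(R)** $\theta>0$, $X_t=E^t_{a,2}$ and $Y_t=(E,E^t_{-\theta'})_{\theta/\theta',2}$, where $\theta<\theta'<\mu$.
- **(D)** $X_t=D(A(t)^a)$ and $Y_t=E^t_{-\theta}$.

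The following conditions concern only the scale (D).

- **$(M_p)$** Each $A(t)$ has stochastic maximal $L^p$-regularity on $\mathbb R_+$, with a constant independent of $t$.
- **$(H^\infty_\alpha)$** $E$ has Pisier's property $(\alpha)$, and for one $t_0$ the operator $A(t_0)$ has a bounded $H^\infty$-calculus of angle $<\pi/2$.

Every UMD Banach lattice has property $(\alpha)$. Hypotheses (HF) and (HB) below are Lipschitz conditions for $F:X_t\to E^t_{-\theta_F}$ and $B:X_t\to\gamma(H,Y_t)$, stated in Section 5. The number $L_B$ is the Lipschitz constant of the leading part of $B$.

**Theorem 1.1.** *Assume (AT). Let $p\in(2,\infty)$ satisfy $\eta:=a-\frac1p>0$. In the scale (D), assume also $(M_p)$ and one of $(S_p)$ and $(H^\infty_\alpha)$. There is $\varepsilon_0>0$ such that the following holds whenever (HF) and (HB) are satisfied with $L_B\le\varepsilon_0$ and $u_0:\Omega\to E^0_{\eta,p}$ is strongly $\mathcal F_0$-measurable.*

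1. *There is a unique mild solution of (SE) with $\int_0^T\|U(t)\|^p_{X_t}dt<\infty$ a.s.*
2. *It has a version with $U\in C^\eta([0,T];E)$ and $\sup_t\|U(t)\|_{E^t_{\eta,p}}<\infty$ a.s. If $D(A(t))\hookrightarrow Z\hookrightarrow E$ uniformly in $t$, then a.s.*
$$U\in C^\lambda([0,T];(E,Z)_{\delta,1})\quad\text{for all }\delta,\lambda>0\text{ with }\delta+\lambda=\eta .$$

Some bound on $L_B$ is unavoidable, as the stochastic parabolicity condition shows. The coefficients of [V] satisfy our hypotheses in the scale (R) with $L_B$ arbitrarily small (Remark 5.1). In the setting of [V, Theorem 1.1], we obtain $\delta+\lambda=\eta$ for every $\eta\in(0,\frac12)$, and for the larger class of initial data $E^0_{\eta,p}\supset E^0_{\eta,2}$.

In the scale (D) with $\theta=0$, condition $(M_p)$ is necessary already for constant $A$. One would like it to be sufficient, and the second theorem decides this. Let $P(t,s)$ be the evolution family, and put $P\diamond\Phi(t)=\int_0^tP(t,s)\Phi(s)\,dW_H(s)$.

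**Theorem 1.2.**

1. *Let $p\in[2,\infty)$. Assume (AT), $(M_p)$ and one of $(S_p)$ and $(H^\infty_\alpha)$. Then for all measurable adapted $\Phi$,*
$$\mathbb E\int_0^T\|A(t)^{1/2}P\diamond\Phi(t)\|^p\,dt\le C\,\mathbb E\int_0^T\|\Phi(t)\|^p_{\gamma(H,E)}\,dt .$$
2. *For every $\nu\in(0,1)$ there are a UMD space $E$ with type 2 and property $(\alpha)$, a family satisfying $(M_4)$ and (AT) with exponents $1,\nu$, and a bounded deterministic $\Phi:[0,1]\to E$ with the following property. With one-dimensional noise, $P\diamond\Phi(t)\notin D(A(t)^{1/2})$ a.s. for all $t$ in a set of measure at least $\frac12$.*

We do not know whether property $(\alpha)$ can be omitted from $(H^\infty_\alpha)$.

Section 2 contains preliminaries, and Section 3 the lemmas behind Theorem 1.2(1). Stochastic convolutions are estimated in Section 4, and Theorem 1.1 is proved in Section 5. Section 6 contains an application and the counterexample.

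## 2. Preliminaries

Spectral statements refer to complexifications. Implicit constants may depend on $E$, $T$, the fixed exponents and the constants in the hypotheses.

### 2.1. Parabolic evolution families

Condition (AT) means that the $A(t)$ are closed and densely defined, and that there are $\phi\in(\pi/2,\pi)$ and $\mu,\nu\in(0,1]$ with $\mu+\nu>1$ such that, for $\lambda=0$ and for $|\arg\lambda|\le\phi$,
$$\|(\lambda+A(t))^{-1}\|\lesssim(1+|\lambda|)^{-1},\tag{AT1}$$
$$\|A(t)(\lambda+A(t))^{-1}(A(t)^{-1}-A(s)^{-1})\|\lesssim|t-s|^\mu(1+|\lambda|)^{-\nu}.\tag{AT2}$$
Our $A(t)$ is the operator $w-A(t)$ of [V]; the shift can be moved into $F$. We extend $A$ constantly outside $[0,T]$.

By [AT, Ya] (see [V, Section 2.1]), there is a unique evolution family whose orbits are classical solutions of $u'+A(t)u=0$. For $0\le\beta\le1$ and $0\le\vartheta<\mu$ it satisfies
$$\|A(t)^\beta P(t,s)A(s)^\vartheta\|\lesssim(t-s)^{-\beta-\vartheta},\qquad\|A(t)P(t,s)A(s)^{-1}\|\lesssim1.\tag{2.1}$$
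Interpolation gives, for $0\le\beta<\alpha<1$ and with $E^s_{0,\infty}=E$,
$$(t-s)^{\alpha}\|P(t,s)x\|_{E^t_{\alpha,1}}+(t-s)\|A(t)P(t,s)x\|\lesssim(t-s)^\beta\|x\|_{E^s_{\beta,\infty}}.\tag{2.2}$$
In both scales $E^t_{a,1}\hookrightarrow X_t\hookrightarrow E^t_{a,\infty}$. Hence, for $0\le\vartheta<\mu$,
$$\|P(t,s)\|_{E^s_{-\vartheta}\to X_t}\lesssim(t-s)^{-a-\vartheta},\qquad\|P(t,s)\|_{Y_s\to E}\lesssim(t-s)^{-\theta}.\tag{2.3}$$

Decrease $\nu$ slightly, keeping $\kappa:=\mu+\nu-1>0$. Then $\nu<1$, and (AT2) together with Balakrishnan's formula gives
$$\|A(t)^\nu(A(t)^{-1}-A(s)^{-1})\|\lesssim|t-s|^\mu,\qquad\|A(t)^\nu A(s)^{-1}\|\lesssim1.\tag{2.4}$$
Multiplying the operator in (AT2) on the right by $A(s)(\lambda+A(s))^{-1}$ produces the difference of the two resolvents. The Dunford integral therefore yields, for $\beta\ge0$,
$$\|(\sigma A(t))^\beta e^{-\sigma A(t)}-(\sigma A(s))^\beta e^{-\sigma A(s)}\|\lesssim|t-s|^\mu\sigma^{\nu-1}.\tag{2.5}$$
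We abbreviate
$$K_t(\tau)=A(t)^{1/2}e^{-\tau A(t)},\qquad D^t_m(\sigma)=(\sigma A(t))^{m/2}e^{-\sigma A(t)} .$$

**Lemma 2.1.** $\|A(t)^aP(t,s)A(s)^\theta-K_s(t-s)\|\lesssim(t-s)^{\kappa-1/2}$.

*Proof.* Let $x\in D(A(s))$ have norm one. Put $u(r)=P(r,s)A(s)^\theta x$, $h=(t-s)/2$ and $m=s+h$. For any $t'$, differentiating $r\mapsto e^{-(r_2-r)A(t')}u(r)$ gives
$$u(r_2)-e^{-(r_2-r_1)A(t')}u(r_1)=\int_{r_1}^{r_2}A(t')e^{-(r_2-r)A(t')}\big(A(r)^{-1}-A(t')^{-1}\big)A(r)u(r)\,dr .$$
We use this on $[m,t]$ with $t'=t$, and on $[s,m]$ with $t'=s$. By (2.1) and (2.4),
$$\|A(t)^a(u(t)-e^{-hA(t)}u(m))\|\lesssim h^{-1-\theta}\int_m^t(t-r)^{\kappa-a}dr\lesssim h^{\kappa-1/2},$$
$$\|u(m)-e^{-hA(s)}A(s)^\theta x\|\lesssim\int_s^m(m-r)^{\nu-1}(r-s)^{\mu-1-\theta}dr\lesssim h^{\kappa-\theta}.$$
Also, (2.5) gives $\|(A(t)^ae^{-hA(t)}-A(s)^ae^{-hA(s)})u(m)\|\lesssim h^{\kappa-a-\theta}$. Apply $A(s)^ae^{-hA(s)}$ to the second difference and add the three estimates. ∎

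### 2.2. Gaussian covariances and stochastic integration

Let $Q$ be a positive quadratic form on $E^*$. If $Q=gg^*$ with $g\in\gamma(\ell^2,E)$, put $|Q|=\|g\|_{\gamma(\ell^2,E)}$; otherwise put $|Q|=\infty$. Thus $|Q|^2$ is the second moment of a centred Gaussian vector with covariance $Q$. For an operator $G$ we write $G[Q]=GQG^*$. The following facts are standard [HNVW, Chapter 9].

- **(C1)** If $Q\le Q'$, then $|Q|\le|Q'|$. If $Q_n\uparrow Q$, then $|Q_n|\uparrow|Q|$.
- **(C2)** $|Q+Q'|\le|Q|+|Q'|$, $\ |cQ|=c^{1/2}|Q|$, and $|G[Q]|\le\|G\||Q|$.
- **(C3)** By type 2, $|\int Q\,dm|^2\lesssim\int|Q|^2dm$ for every positive measure $m$.

Covariance-valued functions always have the form $gg^*$ with $g$ strongly measurable, and $\|Q\|_p$ denotes the $L^p$-norm of $|Q(\cdot)|$. Throughout, $p\ge2$. By (C3), conditional expectations $E_k$ are bounded for $\|\cdot\|_p$. Since the $\gamma$-norm is a norm, we also have:

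- **(C4)** For fixed $Q$, the map $(G_k)\mapsto\|\sum_kE_k(G_k[Q])\|_p$ is a seminorm on sequences of operator-valued functions. It is $\lesssim\|Q\|_p\sum_k\sup\|G_k(\cdot)\|$.

The Itô isomorphism [NVW1] states that $\mathbb E\|\int\Psi\,dW_H\|^p\eqsim\mathbb E|\int\Psi\Psi^*ds|^p$ for adapted $\Psi$. Stochastic maximal regularity does not depend on the choice of $H\neq0$ [AV]. So $(M_p)$ means that, uniformly in $t$,
$$\Big\|r\mapsto\int_0^\infty K_t(\tau)[Q(r-\tau)]\,d\tau\Big\|_p\lesssim\|Q\|_p\quad\text{on }\mathbb R.\tag{2.6}$$

Condition $(S_p)$ is the $R$-boundedness in $L^p$ of the stochastic convolutions with kernels $h^{-1/2}\mathbf 1_{(0,h)}$, $h>0$ [NVW2, LNVW]. Decompose each $Q_k$ into forms of rank one and apply (C3) to the average over the signs. This shows that $(S_p)$ implies, for all $h_k>0$,
$$\Big\|r\mapsto\sum_k\frac1{h_k}\int_0^{h_k}Q_k(r-\tau)\,d\tau\Big\|_p\lesssim\Big\|\sum_kQ_k\Big\|_p.\tag{2.7}$$
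By reflection, (2.6) and (2.7) also hold with $r+\tau$ in place of $r-\tau$.

## 3. Conditional expectations of covariances

Let $S=S_0\times\dots\times S_{n+1}$ be a product of probability spaces, some of which may be single points. Let $E_k$ integrate out the coordinates of index greater than $k$. We call a sequence of operators $(G_k)_{k=0}^n$ *admissible* with constant $C$ if
$$\Big\|\sum_kG_k[E_kQ]\Big\|_p\le C\|Q\|_p$$
for every such $S$ and every $Q$. By (C1), admissibility implies $\|\sum G_k[E_kQ_k]\|_p\le C\|\sum Q_k\|_p$, and it persists when some $G_k$ are replaced by $0$. By (C4), it persists under perturbations that are summable in norm.

**Lemma 3.1.** *Up to a constant factor, it suffices to check admissibility when $S_0$ is a point and the other factors are $\{0,1\}$ with the uniform measure.*

*Proof.* We sample a random binary subtree. For each binary word $u$ of length $j\le n+1$, let $y_u$ be a random point with the law of $S_j$, all independent. For $\epsilon\in\{0,1\}^{n+1}$ put $y(\epsilon)=(y_{\epsilon|0},\dots,y_{\epsilon|n+1})$. This point has the law of $S$.

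Let $V_k(\epsilon)$ be the average of $Q(y(\epsilon'))$ over all $\epsilon'$ with $\epsilon'|k=\epsilon|k$. Half of these $\epsilon'$ differ from $\epsilon$ in place $k+1$. For them, $y(\epsilon')$ shares the coordinates $0,\dots,k$ with $y(\epsilon)$, and its other coordinates are independent of $y(\epsilon)$. Hence
$$\mathbb E\big(V_k(\epsilon)\mid y(\epsilon)\big)\ge\tfrac12(E_kQ)(y(\epsilon)).$$
By (C1), (C3) and Jensen's inequality, $\|\sum G_k[E_kQ]\|_p^p\lesssim\mathbb E_y\mathbb E_\epsilon|\sum G_k[V_k(\epsilon)]|^p$. Now apply the binary estimate for each fixed $y$. ∎

For $j\ge1$ we have $A^{m/2}e^{-\sigma A}=\frac1{(j-1)!}\int_\sigma^\infty(\rho-\sigma)^{j-1}A^{m/2+j}e^{-\rho A}d\rho$. The Cauchy–Schwarz inequality turns this into an inequality of quadratic forms:
$$D^t_m(\sigma)[Q]\lesssim\int_\sigma^\infty(\sigma/\rho)^{m/2}D^t_{m+2j}(\rho)[Q]\,\frac{d\rho}\rho,\qquad m\ge1.\tag{3.1}$$
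From now on $\sigma_k=c2^{-k}$ with $c\in(\frac12,1]$. All estimates are uniform in $c$.

**Lemma 3.2.** *Assume (AT1) and $(M_p)$. Uniformly in $t$ and $n$:*

1. *$|\sum_{k\ge0}D^t_m(\sigma_k)[Q]|\lesssim|Q|$ for every fixed integer $m\ge1$;*
2. *the sequence $(D^t_3(\sigma_k))_{k=0}^n$ is admissible.*

*Proof.* We omit $t$. Put $\mathcal S(Q)=\int_0^\infty K(\tau)[Q]\,d\tau$. Testing (2.6) on $\mathbf 1_{[0,2L]}Q$ and letting $L\to\infty$ gives $|\mathcal S(Q)|\lesssim|Q|$. The semigroup law gives
$$\mathcal S^m(Q)=\frac1{(m-1)!}\int_0^\infty D_m(\rho)[Q]\,\frac{d\rho}\rho .$$
Summing (3.1) over $k$, with $j=1$, bounds the sum in (1) by a multiple of $\mathcal S^{m+2}(Q)$. This proves (1).

Next apply $\mathcal S^4$ to the integral in (2.6). The result is
$$\frac16\int_0^\infty(A^{5/2}e^{-\rho A})\Big[\int_0^\rho(\rho-\tau)^3Q(r-\tau)\,d\tau\Big]d\rho .$$
Restrict to $\tau\le\rho/2$ and add the reflected estimate. We obtain
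$$\Big\|r\mapsto\int_0^\infty D_5(\rho)\Big[\frac1\rho\int_{|\tau|\le\rho/2}Q(r-\tau)\,d\tau\Big]\frac{d\rho}\rho\Big\|_p\lesssim\|Q\|_p.\tag{3.2}$$

Realize the binary product space as $[0,\frac14)$, so that $E_k$ averages over dyadic intervals of length $2^{-k-2}$. For $\rho\ge\sigma_k$,
$$E_kQ(r)\lesssim\sigma_k^{-1}\int_{|\tau|\le\rho/2}Q(r-\tau)\,d\tau .$$
Moreover $\sum_{\sigma_k\le\rho}(\sigma_k/\rho)^{3/2}\sigma_k^{-1}\lesssim\rho^{-1}$. By (3.1), the form $\sum_kD_3(\sigma_k)[E_kQ(r)]$ is thus dominated by a multiple of the form in (3.2). Lemma 3.1 completes the proof. ∎

The next lemma allows the operators to vary from block to block. It uses the theorem of McConnell and Hitczenko that tangent martingale difference sequences in a UMD space have sums with comparable $L^p$-norms [HNVW, Section 4.4]. Hytönen [Hy] applied this theorem to singular integrals.

**Lemma 3.3.** *Let $S_0,\dots,S_n$ be finite, let $n_0\le\dots\le n_L\le n$, and let $I_l\subset[n_{l-1},n_l]$ be disjoint sets of integers. For $k\in I_l$, let $G_k:S\to\mathcal L(E)$ depend only on the coordinates of index $\le n_{l-1}$. Put $G_k=0$ for all other $k$. If $(G_k(s))_k$ is admissible with constant $C$ for every $s\in S$, then*
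$$\Big\|\sum_l\sum_{k\in I_l}G_k[E_kQ_k]\Big\|_p\lesssim C\Big\|\sum_l\sum_{k\in I_l}E_{n_l}Q_k\Big\|_p .$$

*Proof.* Let $s^0$ collect the coordinates of index $\le n_0$, and $s^l$ those with index in $(n_{l-1},n_l]$. Let $y$ be an independent copy of $s$. For covariances $V_l=v_lv_l^*$ depending on $s^0,\dots,s^l$, we have
$$\Big\|\sum_lV_l(s^0,\dots,s^l)\Big\|_p\eqsim\Big\|\sum_lV_l(s^0,\dots,s^{l-1},y^l)\Big\|_p.\tag{3.3}$$
Indeed, take independent standard Gaussian sequences $\gamma_l$. Then $v_l(s^0,\dots,s^l)\gamma_l$ and $v_l(s^0,\dots,s^{l-1},y^l)\gamma_l$ are tangent martingale differences, and all Gaussian moments are equivalent.

For $k\in I_l$ put $R_k=E_{n_l}Q_k$ and $R_k^s(y)=R_k(s^0,\dots,s^{l-1},y^l)$. Apply (3.3) to $V_l=\sum_{k\in I_l}G_k[E_kR_k]$. The decoupled sum is $\sum_kG_k(s)[E_kR^s_k(y)]$, where $E_k$ now acts on $y$. For fixed $s$, admissibility bounds its norm in $y$ by $C\|\sum_kR^s_k\|_p$. Integrate in $s$, and apply (3.3) again with $V_l=\sum_{k\in I_l}R_k$. ∎

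**Lemma 3.4.** *Assume (AT1), $(M_p)$ and $(H^\infty_\alpha)$. Let $\Lambda_1,\dots,\Lambda_L\subset(0,1]$ be disjoint intervals, bounded away from $0$ and numbered from right to left. Put*
$$\Pi_l=4\int_{\Lambda_l}D^{t_0}_1(\rho)D^{t_0}_3(\rho)\,\frac{d\rho}\rho .$$
*Then $\|\sum_l\Pi_l[E_{n_l}Q]\|_p\lesssim\|Q\|_p$ whenever $n_1\le\dots\le n_L$.*

*Proof.* We omit $t_0$. The adjoint of $A$ has a bounded $H^\infty$-calculus, and $E^*$ has finite cotype. Hence $\|D_1(\cdot)^*x^*\|_{\gamma(d\rho/\rho;E^*)}\lesssim\|x^*\|$ [HNVW, Section 10.4]. Trace duality gives
$$\Big\|\int D_1(\rho)f(\rho)\frac{d\rho}\rho\Big\|\lesssim\|f\|_{\gamma(d\rho/\rho;E)}.$$
Apply this to $f=\sum_l\mathbf 1_{\Lambda_l}D_3(\cdot)\xi_l$, where the $\xi_l$ are independent Gaussian vectors with covariances $V_l$, and take second moments. Property $(\alpha)$ identifies $\gamma(H_1,\gamma(H_2,E))$ with $\gamma(H_1\otimes H_2,E)$. Therefore
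$$\Big|\sum_l\Pi_l[V_l]\Big|\lesssim\Big|\sum_l\int_{\Lambda_l}D_3(\rho)[V_l]\frac{d\rho}\rho\Big| .$$
Take $V_l=E_{n_l}Q$ and write $\rho=c2^{-k}$. For fixed $c$, the index $l$ with $c2^{-k}\in\Lambda_l$ is nondecreasing in $k$. After regrouping the factors of $S$, Lemma 3.2(2) applies. Integrate in $c$ using (C3). ∎

## 4. Stochastic convolutions

**Proposition 4.1.** *Assume (AT), $(M_p)$ and one of $(S_p)$ and $(H^\infty_\alpha)$. Then on $(0,T)$,*
$$\Big\|t\mapsto\int_0^tK_s(t-s)[Q(s)]\,ds\Big\|_p\lesssim\|Q\|_p .$$

*Proof.* **Step 1: reduction to dyadic averages.** This step follows the spirit of [NVW2]. Extend $Q$ by zero, and put $b^s(\sigma)=D^s_3(\sigma)D^s_2(\sigma)=2^{-5/2}D^s_5(2\sigma)$. By (3.1) with $m=1$ and $j=2$,
$$K_s(\tau)[Q]\lesssim\int_{\tau/2}^\infty(\tau\sigma)^{-1/2}b^s(\sigma)[Q]\,\frac{d\sigma}\sigma .$$
The range $\sigma>\frac14$ contributes $\lesssim\|Q\|_p$, by (C3) and Young's inequality. In the remaining range write $\sigma=\sigma_k$ with $k\ge2$.

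Let $\mathsf E^z_m$ average over the cells of the grid $z+2^{-m}\mathbb Z$. For $m\ge0$,
$$\int_0^1\mathsf E_m^zV(t)\,dz=2^m\int(1-2^m|\tau|)_+V(t-\tau)\,d\tau .$$
Splitting the range of $\tau$ dyadically, we get
$$\int_0^{2\sigma_k}(\tau\sigma_k)^{-1/2}V(t-\tau)\,d\tau\lesssim\sum_{j\ge0}2^{-j/2}\int_0^1\mathsf E^z_{k+j-2}V(t)\,dz .$$
By (C1)–(C3) it now suffices to prove
$$\Big\|\sum_{k\ge2}E_k\big(s\mapsto b^s(\sigma_k)[Q(s)]\big)\Big\|_p\lesssim\|Q\|_p\tag{4.1}$$
for finite sums, on each unit cell of $z+\mathbb Z$, uniformly in $c$, $j$ and $z$. Here $E_k=\mathsf E^z_{k+j-2}$. Binary expansion makes the unit cell a product space as in Section 3, with $S_0$ and $S_1$ trivial. The cells of level $k$ have length at most $2^{2-k}$.

**Step 2: the case $(S_p)$.** A dyadic average is dominated by the sum of a forward and a backward average. So (2.7) bounds the left side of (4.1) by a multiple of $\|s\mapsto\sum_kb^s(\sigma_k)[Q(s)]\|_p$. Now apply Lemma 3.2(1) for each $s$.

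**Step 3: the case $(H^\infty_\alpha)$.** Choose $\delta\in(\frac{1-\nu}\mu,1)$, $N=2/\nu$, and an integer $R$ with $\delta^{1-R}\ge N^2$. Group the indices $k$ into blocks $[\delta^{-m},\delta^{-m-1})$, $m\ge0$. By (C2) we may restrict to one residue class $m_l=m_1+(l-1)R$. Put
$$I_l=\{k\ge2:\delta^{-m_l}\le k<\delta^{-m_l-1}\},\qquad n_{l-1}=\lfloor\delta^{-m_l}\rfloor,$$
$$\Lambda_l=\big(2^{-N\delta^{-m_l-1}},\,2^{-\delta^{-m_l}/N}\big].$$
The intervals $\Lambda_l$ are disjoint, and $\delta k-1\le n_{l-1}\le k\le n_l$ for $k\in I_l$.

For $k\in I_l$ let $G_k(s)=D^{s'}_3(\sigma_k)$, where $s'$ is the left endpoint of the cell of level $n_{l-1}$ containing $s$. By (2.5),
$$\|G_k(s)-D^s_3(\sigma_k)\|\lesssim2^{-k(\delta\mu+\nu-1)}.\tag{4.2}$$
The right side is summable in $k$. By Lemma 3.2(2), the sequences $(G_k(s))_k$ are uniformly admissible.

Put $\pi(\rho)=4D_1^{t_0}(\rho)D^{t_0}_3(\rho)$, so that $\int_0^\infty\pi(\rho)x\,\frac{d\rho}\rho=x$. Inserting the bounded operators $A(t_0)^\nu A(s)^{-1}$ and $A(s')^\nu A(t_0)^{-1}$ from (2.4) gives
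$$\|\pi(\rho)D^s_2(\sigma_k)\|\lesssim\rho^\nu\sigma_k^{-1},\qquad\|G_k(s)\pi(\rho)\|\lesssim\sigma_k^\nu\rho^{-1}.$$
Integrate the first bound to the left of $\Lambda_l$ and the second to the right of it. For $k\in I_l$ this yields
$$\|G_k(s)(I-\Pi_l)D_2^s(\sigma_k)\|\lesssim2^{-k}+2^{-k\nu/2}.\tag{4.3}$$

By (4.2), (4.3) and (C4), we may replace $b^s(\sigma_k)$ in (4.1) by $G_k(s)\Pi_lD^s_2(\sigma_k)$. Put $Q_k(s)=D_2^s(\sigma_k)[Q(s)]$ and $\widetilde Q=\sum_kQ_k$. The operator $G_k$ can be taken out of $E_k$. Lemmas 3.3, 3.4 and 3.2(1), in this order, give
$$\Big\|\sum_l\sum_{k\in I_l}G_k\big[E_k\Pi_l[Q_k]\big]\Big\|_p\lesssim\Big\|\sum_l\Pi_l[E_{n_l}\widetilde Q]\Big\|_p\lesssim\|\widetilde Q\|_p\lesssim\|Q\|_p .\qquad∎$$

A process with values in the extrapolation spaces is called measurable and adapted if it has these properties after multiplication by $A(\cdot)^{-1}$. The next result contains Theorem 1.2(1).

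**Theorem 4.2.** *Assume (AT) and $p\in[2,\infty)$. In the scale (D), assume also the hypotheses of Proposition 4.1. There is $C_0$ such that for all $\lambda\ge0$ and all measurable adapted $\Phi$,*
$$\mathbb E\int_0^Te^{-\lambda pt}\|P\diamond\Phi(t)\|_{X_t}^p\,dt\le C_0^p\,\mathbb E\int_0^Te^{-\lambda pt}\|\Phi(t)\|^p_{\gamma(H,Y_t)}\,dt .$$

*Proof.* In both scales the spaces $X_t$ are UMD with type 2, uniformly in $t$. In the scale (R) this holds because they embed uniformly into an $E$-valued $L^2$-space. By the Itô isomorphism it suffices to estimate covariances for each fixed $\omega$. A factor $e^{-\lambda(t-s)}$ only decreases them, so we may take $\lambda=0$.

*Scale (D).* Put $\Psi=A(\cdot)^{-\theta}\Phi$. By Lemma 2.1, $A(t)^aP(t,s)\Phi(s)$ is $K_s(t-s)\Psi(s)$ plus a term of $\gamma$-norm $\lesssim(t-s)^{\kappa-1/2}\|\Psi(s)\|_\gamma$. Proposition 4.1 controls the first term. Property (C3) and Young's inequality control the second.

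*Scale (R).* Let $\mathcal K_s$ be the $K$-functional of the couple $(E,E^s_{-\theta'})$. Let $\xi_s$ be a Gaussian vector with covariance $\Phi(s)\Phi(s)^*$, and put $\varphi_s(\tau)=\tau^{2\theta}\,\mathbb E\,\mathcal K_s(\tau^{-\theta'},\xi_s)^2$. By the definition of $Y_s$ and by (2.3) with $\vartheta=0$ and $\vartheta=\theta'$,
$$\int_0^\infty\varphi_s(\tau)\frac{d\tau}\tau\eqsim\|\Phi(s)\|^2_{\gamma(H,Y_s)},\qquad\|P(s+\tau,s)\Phi(s)\|^2_{\gamma(H,X_{s+\tau})}\lesssim\frac{\varphi_s(\tau)}\tau .$$
The values of $\varphi_s$ on any interval $[\tau,2\tau]$ are comparable. With $\mathcal M$ the Hardy–Littlewood maximal operator, it follows that for $\psi\ge0$,
$$\int_0^\infty\varphi_s(\tau)\psi(s+\tau)\frac{d\tau}\tau\lesssim\mathcal M\psi(s)\,\|\Phi(s)\|^2_{\gamma(H,Y_s)} .$$
Integrate in $s$, take the supremum over the unit ball of $L^{(p/2)'}$, and use (C3) in $X_t$. ∎

We turn to path regularity, and write $P*f(t)=\int_0^tP(t,s)f(s)\,ds$. The Hölder estimate below uses the factorization method [DKZ]. The idea of controlling the trace norm by the maximal function of a single martingale appears, for autonomous equations, in [P2].

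**Proposition 4.3.** *Let the hypotheses of Theorem 4.2 hold, with $p>2$ and $\eta=a-\frac1p>0$. Let $0\le\theta_F<\mu$ and $a+\theta_F<1$. Let $\Phi$ be measurable and adapted. Suppose that a.s. $u_0\in E^0_{\eta,p}$, and that $\|f(\cdot)\|_{E^\cdot_{-\theta_F}}$ and $\|\Phi(\cdot)\|_{\gamma(H,Y_\cdot)}$ lie in $L^p(0,T)$. Then*
$$U=P(\cdot,0)u_0+P*f+P\diamond\Phi$$
*has a version with $U\in C^\eta([0,T];E)$ and $\sup_t\|U(t)\|_{E^t_{\eta,p}}<\infty$ a.s.*

*Proof.* By stopping, we may assume that the $L^p(0,T)$-norm of $\Phi$ is bounded on $\Omega$. Extend $f$ and $\Phi$ by zero beyond $T$.

**Hölder continuity.** Suppose $1/q<\alpha<1$, and that a kernel satisfies $\|G(t,r)\|\lesssim(t-r)^{\alpha-1}$ and $\|\partial_tG(t,r)\|\lesssim(t-r)^{\alpha-2}$. Then $g\mapsto\int_0^\cdot G(\cdot,r)g(r)\,dr$ maps $L^q$ into $C^{\alpha-1/q}$. To see this for an increment of length $h$, split the integral at distance $h$ from the diagonal and use Hölder's inequality.

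By (2.1), this applies to $P*f$ with $\alpha=a$ and $q=p$. The initial term is Hölder continuous because $\|A(r)P(r,0)u_0\|\lesssim r^{\eta-1}\|u_0\|_{E^0_{\eta,p}}$.

For the stochastic term choose $\alpha\in(\eta,a)$, and define $q$ by $\alpha-1/q=\eta$. Put
$$\zeta(t)=\int_0^t(t-s)^{-\alpha}P(t,s)\Phi(s)\,dW_H(s).$$
By (2.3) and type 2, $\mathbb E\|\zeta(t)\|^q$ is bounded by a multiple of
$$\mathbb E\Big(\int_0^t(t-s)^{2(a-\alpha)-1}\|\Phi(s)\|_{\gamma(H,Y_s)}^2ds\Big)^{q/2}.$$
Since $\frac2q=\frac2p-2(a-\alpha)$, the Hardy–Littlewood–Sobolev inequality gives $\zeta\in L^q(0,T;E)$ a.s. The stochastic Fubini theorem gives
$$P\diamond\Phi(t)=\frac{\sin\pi\alpha}\pi\int_0^t(t-r)^{\alpha-1}P(t,r)\zeta(r)\,dr ,$$
and the right side belongs to $C^\eta([0,T];E)$.

**The trace norm.** Put $N_t(x)^p=\int_t^{T+1}\|P(r,t)x\|_{X_r}^p\,dr$. We claim that, uniformly in $t\le T$,
$$\|x\|_{E^t_{\eta,p}}\eqsim\|x\|+N_t(x).\tag{4.4}$$
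For $\beta\in(\eta,a)$, (2.2) bounds $\|P(t+\tau,t)x\|_{X_{t+\tau}}$ by a multiple of $\tau^{-a}\mathcal K(\tau^\beta,x;E,E^t_{\beta,\infty})$. Reiteration gives "$\gtrsim$".

For the converse, put $y=P(t+\tau,t)x$ and $\psi(\tau)=\|A(t+\tau)y\|$. Then $\|x-y\|\le\int_0^\tau\psi$. Write $y=A(t+\tau)^{-1}A(t+\tau)y$ and use (AT2) with $\lambda=1/\tau$. For $\tau\le1$ we get
$$\|\tau A(t)(1+\tau A(t))^{-1}x\|\lesssim\int_0^\tau\psi+\tau\psi(\tau).$$
The norm of $E^t_{\eta,p}$ is equivalent to $\|x\|$ plus the $L^p(0,1)$-norm of $\tau^{-a}$ times the left side. By Hardy's inequality, that $L^p$-norm is $\lesssim\|\tau^{1-a}\psi\|_{L^p(0,1)}$. Finally, (2.2) gives $\tau^{1-a}\psi(\tau)\lesssim\|P(t+\frac\tau2,t)x\|_{X_{t+\tau/2}}$. This proves (4.4).

We have $N_t(P(t,0)u_0)\le N_0(u_0)$. Also $N_t(P*f(t))$ is bounded in $t$, by (2.3) and Young's inequality.

Let $u=P\diamond\Phi$ and $\Xi=(\int_0^{T+1}\|u(r)\|^p_{X_r}dr)^{1/p}$. Theorem 4.2 on $[0,T+1]$ gives $\Xi\in L^p(\Omega)$. Since $P(r,t)u(t)=\mathbb E(u(r)\mid\mathcal F_t)$ for $r>t$, we have $N_t(u(t))\le\mathbb E(\Xi\mid\mathcal F_t)$. Doob's inequality bounds this along rational $t$. The resolvent expression for $\|x\|_{E^t_{\eta,p}}$ is lower semicontinuous in $(t,x)$ by Fatou's lemma, so the bound extends to all $t$. ∎

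## 5. Existence, uniqueness and regularity

We assume that $F(\cdot,U)$ and $B(\cdot,U)$ are measurable and adapted whenever $U$ is a measurable adapted $E$-valued process with $U(t)\in X_t$. We also assume the following, uniformly in $(t,\omega)$.

**(HF)** For some $\theta_F\in[0,\mu)$ with $a+\theta_F<1$,
$$\|F(t,x)-F(t,y)\|_{E^t_{-\theta_F}}\le L_F\|x-y\|_{X_t},\qquad\mathbb E\int_0^T\|F(t,0)\|^p_{E^t_{-\theta_F}}dt<\infty .$$

**(HB)**
$$\|B(t,x)-B(t,y)\|_{\gamma(H,Y_t)}\le L_B\|x-y\|_{X_t}+L_B'\|x-y\|,\qquad\mathbb E\int_0^T\|B(t,0)\|^p_{\gamma(H,Y_t)}dt<\infty .$$

A *mild solution* is a measurable adapted process $U$ with $\int_0^T\|U(t)\|_{X_t}^pdt<\infty$ a.s. such that, for every $t$, a.s.
$$U(t)=P(t,0)u_0+P*F(\cdot,U)(t)+P\diamond B(\cdot,U)(t).$$

**Remark 5.1.** Suppose that $F$ and $B$ satisfy (H2) and (H3) of [V], with parameters $a_0,\theta_F,\theta_B$. Take $\theta>\theta_B$ just below $\min\{\mu,\frac12-a_0\}$. Then $a>a_0$, $a+\theta_F<1$ and $E^t_{-\theta_B}\hookrightarrow Y_t$ in the scale (R). Since $\|x\|_{E^t_{a_0,2}}\le\varepsilon\|x\|_{X_t}+C_\varepsilon\|x\|$, hypothesis (HB) holds with $L_B$ as small as we please.

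*Proof of Theorem 1.1.* We use the fixed point scheme of [NVW3]. Let $\varepsilon_0=1/(2C_0)$. On measurable adapted processes consider the complete norm
$$[U]_\lambda=\big\|e^{-\lambda t}\|U(t)\|_{X_t}\big\|_{L^p(\Omega\times(0,T))}+\frac{L_B'}{\varepsilon_0}\big\|e^{-\lambda t}\|U(t)\|\big\|_{L^p(\Omega\times(0,T))}.$$
Let $\mathcal L(U)$ be the right side of the mild formula. If $u_0\in L^p(\Omega;E^0_{\eta,p})$, then $[\mathcal L(0)]_\lambda<\infty$ by (4.4), (2.3) and Theorem 4.2.

By (HB), the weighted norm of $B(\cdot,U)-B(\cdot,V)$ is at most $\varepsilon_0[U-V]_\lambda$. By Theorem 4.2, its stochastic convolution contributes at most $\frac12[U-V]_\lambda$ to the first term of the norm. All other contributions are governed, through (2.3), by the $L^2$-norm of $e^{-\lambda\tau}\tau^{-\theta}$ and the $L^1$-norm of $e^{-\lambda\tau}\tau^{-a-\theta_F}$. Both tend to $0$ as $\lambda\to\infty$. For large $\lambda$, therefore,
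$$[\mathcal L(U)-\mathcal L(V)]_\lambda\le\tfrac34[U-V]_\lambda ,$$
and $\mathcal L$ has a fixed point.

Now let $U$ and $V$ be any mild solutions whose initial values agree on $\Gamma\in\mathcal F_0$. Let $\tau_n$ be the first time at which $\int_0^t(\|U\|_{X_s}^p+\|V\|^p_{X_s})\,ds$ reaches $n$, or $T$ if this never happens. On $\Gamma$, up to time $\tau_n$, the convolutions do not change if their integrands are multiplied by $\mathbf 1_\Gamma\mathbf 1_{[0,\tau_n]}$. The same estimate thus gives $[D]_\lambda\le\frac34[D]_\lambda<\infty$ for $D=\mathbf 1_\Gamma\mathbf 1_{[0,\tau_n]}(U-V)$. Hence $U=V$ on $\Gamma$.

This proves uniqueness. It also allows us to patch together the solutions with initial values $\mathbf 1_{\{\|u_0\|_{E^0_{\eta,p}}\le n\}}u_0$, which proves (1).

The first part of (2) is Proposition 4.3. The second part follows by applying the interpolation inequality
$$\|x\|_{(E,Z)_{\delta,1}}\lesssim\|x\|^{1-\delta/\eta}\|x\|_{(E,Z)_{\eta,p}}^{\delta/\eta}$$
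to $x=U(t)-U(s)$. ∎

## 6. Examples

### 6.1. Gradient noise and a time-dependent boundary condition

Take the bounded $C^2$-domain $\mathcal O$, the symmetric divergence form operators, the conormal boundary condition and the noise of [V, Example 8.2]. Allow the nonlinearities to be $f(u,\nabla u)$ and $g(u,\nabla u)$, with $f$ and $g$ Lipschitz. Let $E=L^q(\mathcal O)$ with $2\le q<\infty$, and let $p>2$.

After a shift, (AT) holds and $D(A(t))\hookrightarrow W^{2,q}$ uniformly in $t$ [V]. The semigroups are symmetric and sub-Markovian, so the $A(t)$ have a uniformly bounded $H^\infty$-calculus of angle $<\pi/2$ [Co]. This gives $(M_p)$ by [NVW2]. It also gives $D(A(t)^{1/2})\hookrightarrow[L^q,W^{2,q}]_{1/2}=W^{1,q}$.

By the $\gamma$-estimate in that example of [V], hypotheses (HF) and (HB) hold in the scale (D) with $\theta=\theta_F=0$. Here $L_B$ is proportional to the Lipschitz constant of $g$ in the gradient variable. If that constant is small and $u_0\in E^0_{1/2-1/p,p}$, then Theorem 1.1 gives a unique solution, and a.s.
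$$u\in L^p(0,T;W^{1,q})\cap L^\infty(0,T;B^{1-2/p}_{q,p})\cap C^{1/2-1/p}([0,T];L^q).$$

### 6.2. Proof of Theorem 1.2(2)

The source of growth is that of the autonomous example in [LNVW]: averaging a moving point mass at different time scales spreads it over disjoint sets. The new task is to hide this effect from every frozen operator. For this we use weights modelled on the repeated averages of [AMT]. Fix $\nu\in(0,1)$ and an integer $J\ge1$. No implicit constant below depends on $J$.

**Step 1: weights.** There are $n\ge1$, positive weights $w_1,\dots,w_n$ with sum one, and partitions $\mathcal P_0,\dots,\mathcal P_J$ of $\{1,\dots,n\}$ into intervals with the following properties. Each partition refines the next, $\mathcal P_J$ is trivial, and
$$w(I)\le4^{-J-1}16^{-(n-\max I')}\qquad\text{whenever }I\in\mathcal P_j,\ I\subset I'\in\mathcal P_{j+1}.\tag{6.1}$$
To see this, construct by induction on $j$ a block of rank $j$ with prescribed mass, which is to be followed by a prescribed number $R$ of indices. A block of rank $0$ is a single index. For rank $j+1$, divide the mass into equal parts of size at most $4^{-J-1}16^{-R}$. Then build a block of rank $j$ for each part, proceeding from right to left. The required system is a block of rank $J$ with mass $1$ and $R=0$.

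**Step 2: the space.** Let $M=(n2^{n+J})^2$ and $e=(1,0,\dots,0)\in\mathbb R^M$. The space $E_J$ consists of arrays $x=(x_{k,i})$, where $1\le k\le n$, $i\in\{0,1\}^n$ and $x_{k,i}\in\mathbb R^M$. We call $x_k=(x_{k,i})_i$ the $k$-th *level*, and write $\|\cdot\|_2$ for Euclidean norms. Put
$$N_j(x)=\sum_i\Big(\sum_{I\in\mathcal P_j}\Big(\sum_{k\in I}\langle x_{k,i},e\rangle^2\Big)^2\Big)^{1/2},\qquad V(x)=\Big(\sum_kw_k^{-1}\|x_k\|_2^4\Big)^{1/2},$$
$$\|x\|^2=\sum_{j<J}2^{-j}N_j(x)+2^{-J}V(x).$$
Then $E_J$ embeds isometrically into $\ell^2(\ell^4(\ell^2))$, and
$$N_j(x)\le N_J(x)\le\|x\|_2^2\le V(x).$$
Coordinate projections are contractive. Each $N_j$ is subadditive over disjoint sets of coordinates. By (6.1), $w_k\le4^{-J-1}$, so
$$\|x_k\|_2^2\le2^{-J-1}V(x).\tag{6.2}$$
Consequently, on a single level the norm is $\sqrt2$-equivalent to a multiple of the Euclidean norm.

**Step 3: the operators.** Let $\varepsilon=1/(16n(n+2))$. Choose integers $1=\lambda_0<\lambda_1<\dots<\lambda_n$ with
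$$2^M\lambda_{k-1}\lambda_k^{\nu-1}\le\varepsilon2^{-k}.\tag{6.3}$$
Let $d_k(t)=\lfloor2\lambda_kt\rfloor\bmod2$ and $d=(d_1,\dots,d_n)$. Define $\rho_1=\frac14$ and
$$\rho_{k+1}(t)=\min_{1\le j\le k}\lambda_j\operatorname{dist}\big(t,(2\lambda_j)^{-1}\mathbb Z\big),\qquad\chi_k=\min\{1,(\rho_k/\varepsilon-k)_+\}.$$
If $\chi_k(t)>0$, then $\chi_j(t)=1$ for all $j<k$. So at any time at most one level has $0<\chi_k<1$.

Let $\vartheta_{k,i}(t)=\chi_k(t)$ if $i_j=d_j(t)$ for all $j<k$, and $\vartheta_{k,i}(t)=0$ otherwise. This function is $(\lambda_{k-1}/\varepsilon)$-Lipschitz, since $d_1,\dots,d_{k-1}$ jump only where $\rho_k=0$.

Let $O(\vartheta)$, $0\le\vartheta\le1$, be rotations in a fixed plane, at constant speed at most $\pi/2$, with $O(1)=I$ and $O(0)e=M^{-1/2}(1,\dots,1)$. Let $A(t)$ act on the coordinate $(k,i)$ by
$$\lambda_k\,O(\vartheta_{k,i}(t))^*\operatorname{diag}(1,2,\dots,2^{M-1})\,O(\vartheta_{k,i}(t)).$$
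We call $(k,i)$ *on* if $\vartheta_{k,i}=1$, and *off* if $\vartheta_{k,i}=0$. On a coordinate that is on, $e$ is an eigenvector with eigenvalue $\lambda_k$.

**Step 4: condition (AT).** On level $k$ the operator is symmetric, with spectrum in $[\lambda_k,2^M\lambda_k]$. By (6.3) these intervals are geometrically separated.

Compare $\lambda(\lambda+A(t))^{-1}$ with the projection onto the levels with $2^M\lambda_k\le|\lambda|$. On level $k$ the difference has norm $\lesssim\min\{1,2^M\lambda_k/|\lambda|,|\lambda|/\lambda_k\}$, and these numbers have a bounded sum. Since also $\|A(t)^{-1}\|\lesssim\sum\lambda_k^{-1}\lesssim1$, (AT1) holds.

On level $k$, the operator in (AT2) has norm
$$\lesssim\Big(\frac{2^M\lambda_k}{1+|\lambda|}\Big)^\nu\frac{\lambda_{k-1}|t-s|}{\varepsilon\lambda_k}\le2^{-k}|t-s|(1+|\lambda|)^{-\nu}.$$
Summing over $k$ gives (AT2) with $\mu=1$.

**Step 5: condition $(M_4)$.** Fix $t$, and put $b=d(t)$. For $j<J$, consider a coordinate $(k,i)$ that is on, with $k\in I'\in\mathcal P_{j+1}$. Call it a *survivor* if $i$ and $b$ agree up to place $\max I'$. Let $Z_j$ be the set of the other coordinates that are on.

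For each $I'$ there are $2^{n-\max I'}$ words $i$ that agree with $b$ up to place $\max I'$. Also
$$\Big(\sum_{k\in I}\|x_k\|_2^2\Big)^2\le w(I)\sum_{k\in I}w_k^{-1}\|x_k\|_2^4 .$$
By (6.1), the survivors therefore contribute to $N_j(x)$ at most
$$\sum_{I'\in\mathcal P_{j+1}}2^{n-\max I'}\,2^{-J-1}4^{-(n-\max I')}\,V(x)\le2^{-J}V(x).$$
The level with $0<\chi_k<1$, if there is one, is controlled by (6.2). Hence
$$\|x\|^2\lesssim h(x)^2+2^{-J}V(x)+\sum_{(k,i)\text{ off}}\langle x_{k,i},e\rangle^2,\tag{6.4}$$
where
$$h(x)^2:=\sum_{j<J}2^{-j}\sum_{(k,i)\in Z_j}\langle x_{k,i},e\rangle^2 .$$
If $(k,i)\in Z_j$, then the first place where $i$ differs from $b$ lies in the same block of $\mathcal P_{j+1}$ as $k$. For fixed $i$, all such $k$ thus lie in one block, and the inner sum is at most $N_{j+1}(x)$. Consequently $h(x)^2\le2\|x\|^2$.

Let $\xi'(r)$ be Gaussian with covariance $Q(r)$. Let $\xi(r)$ be Gaussian with covariance equal to the integral in (2.6). If $v$ is an eigenvector of the symmetric matrix $A(t)$, with eigenvalue $\alpha$, then
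$$\mathbb E\langle\xi(r),v\rangle^2=\int_0^\infty\alpha e^{-2\alpha\tau}\,\mathbb E\langle\xi'(r-\tau),v\rangle^2d\tau .$$
Let $\mathfrak q$ be any positive combination of the forms $\langle\cdot,v\rangle^2$. Duality and the maximal theorem give $\|\mathbb E\mathfrak q(\xi)\|_{L^2(\mathbb R)}\lesssim\|\mathbb E\mathfrak q(\xi')\|_{L^2(\mathbb R)}$, with an absolute constant.

Apply this to $\mathfrak q=h^2$, and to each $\mathfrak q(x)=\|x_k\|_2^2$. By the equivalence of Gaussian moments,
$$\|\mathbb Eh(\xi)^2\|_{L^2}+2^{-J}\|\mathbb EV(\xi)\|_{L^2}\lesssim\|Q\|_4^2 .$$

Now consider a coordinate that is off. In an eigenbasis, $K_t(\tau)e$ has the entries $M^{-1/2}(2^m\lambda_k)^{1/2}e^{-2^m\lambda_k\tau}$. Their Gram matrix in $L^2(\mathbb R_+)$ is bounded entrywise by $M^{-1}2^{-|m-m'|/2}$, and has trace $\frac12$.

Consider the linear map that sends a function $g$ with values in $\gamma(\ell^2,\mathbb R^M)$ to $(r,\tau)\mapsto g(r-\tau)^*K_t(\tau)e$. It has norm $\lesssim M^{-1/2}$ from $L^2$ to $L^2_r(L^2_\tau)$, and norm at most $1$ from $L^\infty$ to $L^\infty_r(L^2_\tau)$. By the Riesz–Thorin theorem,
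$$\|\mathbb E\langle\xi_{k,i},e\rangle^2\|_{L^2}\lesssim M^{-1/2}\big\|\mathbb E\|\xi'_{k,i}\|_2^2\big\|_{L^2}\le M^{-1/2}2^J\|Q\|_4^2 .$$
There are at most $n2^n$ such coordinates. By the choice of $M$, (6.4) now yields (2.6) with $p=4$.

**Step 6: the evolution family.** Let $f_J(s)$ have the entry $\sqrt{w_k}\,e$ at $(k,d(s))$ for each $k$, and zeros elsewhere. Then $V(f_J(s))=1$. For $j<J$,
$$N_j(f_J(s))\le\max_{I\in\mathcal P_j}w(I)^{1/2}\le2^{-J-1}.$$
Hence $\|f_J(s)\|^2\le2^{1-J}$.

Let $\Gamma_J=\{t\in[\frac14,1]:\rho_{n+1}(t)\ge(n+2)\varepsilon\}$. Its measure is at least $\frac34-4n(n+2)\varepsilon=\frac12$. Fix $t\in\Gamma_J$, and put $\xi=A(t)^{1/2}P\diamond f_J(t)$. Let $W_k$ be the set of words that first differ from $d(t)$ in place $k$. These sets are disjoint, so
$$\|\xi\|^2\ge N_0(\xi)\ge\sum_k\sum_{i\in W_k}\langle\xi_{k,i},e\rangle^2 .$$

By (6.3), $\rho_k\ge(k+1)\varepsilon$ on $[t-1/\lambda_k,t]\subset[0,1]$. On this interval $d_1,\dots,d_{k-1}$ are therefore constant, and every $(k,i)$ with $i\in W_k$ is on. Moreover $d_k(s)\ne d_k(t)$ on half of the interval. Thus
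$$\sum_{i\in W_k}\mathbb E\langle\xi_{k,i},e\rangle^2\ge w_k\int_{t-1/\lambda_k}^t\lambda_ke^{-2\lambda_k(t-s)}\mathbf 1_{\{d_k(s)\ne d_k(t)\}}\,ds\ge\frac{w_k}{15}.$$
Summing over $k$ gives $\mathbb E\|\xi\|^2\ge\frac1{15}$.

**Step 7: conclusion.** Let $E$ be the $\ell^4$-sum of the spaces $E_J$. It is isometric to a closed subspace of $\ell^4(\ell^2(\ell^4(\ell^2)))$, so it is UMD and has type 2 and property $(\alpha)$. The direct sum of the operators satisfies (AT). It satisfies $(M_4)$ by Fubini's theorem and the equivalence of Gaussian moments.

The function $\Phi=(Jf_J)_{J\ge1}$ is bounded and strongly measurable in $E$. Let $t\in\limsup_J\Gamma_J$, a set of measure at least $\frac12$. By Step 6, the components of $A(t)^{1/2}P\diamond\Phi(t)$ have unbounded second moments. By the Gaussian zero–one law and Fernique's theorem, their norms are a.s. unbounded. Hence $P\diamond\Phi(t)\notin D(A(t)^{1/2})$ a.s. ∎
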